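\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb{C}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof for the metric on genus-zero surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass and Koehl proved that any two genus-zero surfaces are related by a
conformal diffeomorphism of least {\em symmetric distortion energy}, and that
this least energy is a metric on shapes. We give a short proof of their
theorem. Rescaling one surface does not change which maps are optimal, and at a
suitable scale a single use of Fatou's lemma both rules out collapse and
produces a minimizer. The argument also applies to piecewise-smooth surfaces,
including those with cone points.
\end{abstract}


\maketitle

\section{Introduction}

Bones, teeth and brain cortices are often modeled as Riemannian spheres. To
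compare two such shapes one wants a correspondence between them, together with
a number that says how far it is from an isometry. Hass and Koehl \cite{HK}
obtained both by minimizing the {\em symmetric distortion energy} $E_{sd}$ over
conformal maps. Writing $d_{sd}(F_1,F_2)$ for the infimum of this energy, their
main result has two parts:
\begin{enumerate}
\item For any genus-zero surfaces $F_1$ and $F_2$, some conformal
diffeomorphism $f:F_1\to F_2$ has $E_{sd}(f)=d_{sd}(F_1,F_2)$.
\item The function $d_{sd}$ is a metric on the space of genus-zero surfaces, with
isometric surfaces identified.
\end{enumerate}
In this paper we give a short proof of both statements.

The obstacle is that conformal maps between spheres form a noncompact family,
so a minimizing sequence might collapse to a constant map. Our approach is to
admit the constant maps as competitors. The family then becomes compact, and
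Fatou's lemma gives a minimizer. This minimizer may well be constant. But
enlarging $F_1$ does not affect the ranking of the conformal diffeomorphisms,
and once $F_1$ is large enough the best of them beat the constant maps.

Section~\ref{smooth} carries this out for smooth surfaces. Beyond calculus, it
uses only uniformization, which is needed for $d_{sd}$ to be finite, and Fatou's
lemma. Section~\ref{meshed} treats piecewise-smooth surfaces. This class is
announced in the introduction of \cite{HK}, although the proofs there are
written for smooth metrics.

\subsection{Prior work}

Lipman and Daubechies compared surfaces by applying optimal transport to
conformal factors, modulo M\"obius transformations \cite{LD}. Koehl and Hass
aligned meshed spheres by searching for a M\"obius transformation of least
distortion \cite{KH}. Luo constructed a metric for surfaces of positive genus,
with minimizers obtained from lower semicontinuity and the equicontinuity of
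quasiconformal maps \cite{Luo}. On the sphere such equicontinuity fails. A recent
survey of shape distances is \cite{Survey}.

Several of our ingredients are familiar. Normalizing a sequence of matrices and
allowing a singular limit is a classical device, used for example by Furstenberg
\cite{Furstenberg}. The change of variables (\ref{change}) below underlies the
Hellinger distance and the square-root methods of shape analysis
\cite{Bruveris,SWKKM}, where it is also known that optimal alignments are
unaffected by scaling. The identity $E_{el}(f)=E_{el}(f^{-1})$ contained in
Lemma~\ref{scale} is an instance of this change of variables, and we do not
claim it as new. It is not used in \cite{HK}, but Luo already describes the
metric by a one-sided energy \cite[Section 4.2]{Luo}.

The closest work is the proof of Hass and Koehl. Our comparisons refer to the
preprint \cite{HK}; we have not consulted the text of the journal version
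\cite{HKjournal}. They first reduce the problem to maximizing the integral of
the dilation, and we keep that reduction. They then show that this integral
tends to zero along degenerating M\"obius transformations, by separating three
cases according to fixed points and treating seven integrals. A comparison
argument transfers the result from the round sphere to general surfaces. The
decay could instead be deduced from the Howe--Moore theorem \cite{HM}, or from
convergence theorems for bounded sequences in $L^2$ such as the Brezis--Lieb
lemma \cite{BL}. The proof below needs no decay statement, and in the smooth
case it has no case analysis, no formula for a dilation and no comparison with
the round metric. The step that we have not seen elsewhere is the use of
rescaling to make Fatou's lemma sufficient.

\section{Optimal maps between smooth surfaces}\label{smooth}

In this section $F_1,F_2,F_3$ are closed oriented surfaces of genus zero, with
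smooth Riemannian metrics $g_j$ and areas $A_j$. We write $\|\cdot\|_{F_j}$ for
the $L^2$ norm given by the area measure $dA_j$. Conformal maps and isometries
preserve orientation, except in Section~\ref{variants}.

A diffeomorphism $f:F_1\to F_2$ is {\em conformal} if $f^*g_2=\lambda_f^2g_1$
for a positive function $\lambda_f$, its {\em dilation}. The Jacobian of $f$ is
then $\lambda_f^2$, so for $u\in L^2(F_2)$ we have
\begin{equation}\label{change}
\|\lambda_f\cdot(u\circ f)\|_{F_1}=\|u\|_{F_2}.
\end{equation}
If $h:F_2\to F_3$ is also conformal, the chain rule gives
\begin{equation}\label{chain}
\lambda_{h\circ f}=\lambda_f\cdot(\lambda_h\circ f).
\end{equation}

\medskip\noindent
{\bf Definition} (\cite{HK}). The {\em elastic energy} and the {\em symmetric
distortion energy} of a conformal diffeomorphism $f:F_1\to F_2$ are
\[
E_{el}(f)=\|\lambda_f-1\|_{F_1}^2,\qquad
E_{sd}(f)=\sqrt{E_{el}(f)}+\sqrt{E_{el}(f^{-1})}.
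\]

For a constant $K>0$ we also set
\[
J_K(f)=\|\lambda_f-K\|_{F_1}^2,\qquad E_1(f)=\int_{F_1}\lambda_f\,dA_1 .
\]
Thus $J_K(f)$ is the elastic energy of $f$ after all lengths in $F_1$ have been
multiplied by $K$. We first check that $K$ has no effect on which maps are best.

\begin{lemma}\label{scale}
For every conformal diffeomorphism $f:F_1\to F_2$ and every $K>0$,
\[
E_{sd}(f)=2\|\lambda_f-1\|_{F_1},\qquad
J_K(f)=K^2A_1-2KE_1(f)+A_2 .
\]
Hence $E_{sd}$ and $J_K$ have the same minimizers and the same minimizing
sequences.
\end{lemma}

\begin{proof}
Take $u=\lambda_{f^{-1}}-1$ in (\ref{change}). By (\ref{chain}) we have
$\lambda_f\cdot(u\circ f)=1-\lambda_f$, so $E_{el}(f^{-1})=E_{el}(f)$. This is the
first formula. Taking $u=1$ gives $\|\lambda_f\|_{F_1}^2=A_2$, and the second
formula follows by expanding the square. So to minimize $J_K$, or to minimize
$E_{sd}=2\sqrt{J_1}$, is to maximize $E_1$.
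\end{proof}

We next describe the conformal maps and their limits. The Uniformization Theorem
provides conformal diffeomorphisms $c_j:F_j\to S^2=\CC P^1$, and the conformal
diffeomorphisms of $\CC P^1$ are the M\"obius transformations \cite{Bers}. For a
nonzero complex $2\times2$ matrix $M$, put
\[
m_M([v])=[Mv],\qquad f_M=c_2^{-1}\circ m_M\circ c_1 .
\]
The map $m_M$ is defined wherever $Mv\ne0$, which excludes at most one point.
Let $\lambda_M(x)$ be the operator norm of the derivative of $f_M$ at $x$. We
note three facts.
\begin{enumerate}
\item[(a)] The conformal diffeomorphisms $F_1\to F_2$ are the maps $f_M$ with $M$
invertible. Their dilations are the functions $\lambda_M$, and multiplying $M$
by a nonzero scalar does not change $f_M$.
\item[(b)] If $M$ is singular then it has rank one, so $f_M$ is constant and
$\lambda_M=0$.
\item[(c)] If $M_n\to M\neq0$ then $\lambda_{M_n}\to\lambda_M$ at every point
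where $f_M$ is defined. This holds because $[Mv]$ is a smooth function of
$(M,[v])$ on the open set where $Mv\ne0$.
\end{enumerate}

\begin{theorem}\label{exist}
Some conformal diffeomorphism $F_1\to F_2$ minimizes $E_{sd}$ among all
conformal diffeomorphisms.
\end{theorem}

\begin{proof}
Fix any conformal diffeomorphism $f_0:F_1\to F_2$ and let $K=A_2/E_1(f_0)$. By
Lemma~\ref{scale} it is enough to minimize $J_K$, and
\begin{equation}\label{gap}
\inf J_K\le J_K(f_0)=K^2A_1-A_2<K^2A_1 .
\end{equation}
Take a minimizing sequence $f_{M_n}$, with each matrix $M_n$ of norm one, and
pass to a subsequence so that $M_n\to M\neq0$. By (c) and Fatou's lemma,
\[
\int_{F_1}(\lambda_M-K)^2\,dA_1\le\liminf_{n\to\infty}J_K(f_{M_n})
=\inf J_K<K^2A_1 .
\]
If $M$ were singular, the left side would equal $K^2A_1$ by (b). So $M$ is
invertible, and the same inequality shows that $f_M$ minimizes $J_K$.
\end{proof}

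The proof applies to any minimizing sequence, so it also shows that each has a
subsequence converging smoothly to a minimizer. The change of scale is what
makes it work. With $K=1$ a constant map is assigned the energy $A_1$, while a
conformal diffeomorphism has elastic energy at least
$(\sqrt{A_2}-\sqrt{A_1})^2$, which exceeds $A_1$ when $A_2>4A_1$.

\subsection{The distance between shapes}

Let $\mathcal S$ be the set of isometry classes of smooth genus-zero surfaces,
and let $d_{sd}(F_1,F_2)$ be the least value of $E_{sd}$ on conformal
diffeomorphisms $F_1\to F_2$. By (\ref{change}) and (\ref{chain}), composing with
an isometry on either side preserves $E_{sd}$. So $d_{sd}$ is well defined on
$\mathcal S\times\mathcal S$.

\begin{theorem}\label{metric}
The distance $d_{sd}$ makes $\mathcal S$ a metric space.
\end{theorem}

\begin{proof}
It is finite and nonnegative, and it is symmetric because
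$E_{sd}(f)=E_{sd}(f^{-1})$. An isometry has energy zero. Conversely, if
$d_{sd}(F_1,F_2)=0$, then the minimizer $f$ of Theorem~\ref{exist} has
$\lambda_f=1$ and is an isometry.

For conformal diffeomorphisms $f:F_1\to F_2$ and $h:F_2\to F_3$, Equation
(\ref{chain}) gives
\[
\lambda_{h\circ f}-1=(\lambda_f-1)+\lambda_f\cdot\big((\lambda_h-1)\circ f\big).
\]
Taking norms and using (\ref{change}),
\[
\|\lambda_{h\circ f}-1\|_{F_1}\le\|\lambda_f-1\|_{F_1}+\|\lambda_h-1\|_{F_2}.
\]
By Lemma~\ref{scale} this says that $E_{sd}(h\circ f)\le E_{sd}(f)+E_{sd}(h)$.
Minimizing over $f$ and $h$ gives the triangle inequality.
\end{proof}

\subsection{Scale and orientation}\label{variants}

Two variants of $d_{sd}$ appear in \cite{HK}. The normalized distance is the
restriction of $d_{sd}$ to surfaces of area one, and is therefore a metric on
surfaces up to scale. The distance $\bar d_{sd}$ allows conformal maps of either
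orientation. Applying Theorem~\ref{exist} to both orientations of $F_1$ and
keeping the better map gives a minimizer for $\bar d_{sd}$. The proof of
Theorem~\ref{metric} makes no other use of orientation, so $\bar d_{sd}$ is a
metric on unoriented surfaces up to isometry.

\section{Meshed and piecewise-smooth surfaces}\label{meshed}

A {\em piecewise-smooth surface} is the sphere $S^2$ with a finite
triangulation by smoothly embedded closed triangles, each carrying a Riemannian
metric that is smooth and positive definite up to its boundary. Adjacent
triangles must induce the same length element on their common edge. The distance
between two points is the infimum of the lengths of paths made of finitely many
smooth arcs, each in one closed triangle. An {\em isometry} is an
orientation-preserving homeomorphism that preserves this distance.

Smooth surfaces are of this form. So are meshes of flat triangles with any cone
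angles, since every simplicial 2-sphere is the radial projection of a convex
polyhedron. By compactness, the metric $g$ satisfies $C^{-1}g_0\le g\le Cg_0$ for
some constant $C$, where $g_0$ is the round metric.

In this setting uniformization is provided by quasiconformal maps. We use the
following standard facts \cite{Ahlfors,AIM}.
\begin{enumerate}
\item[(Q1)] The quasiconformal homeomorphisms of $S^2$ form a group containing
the orientation-preserving bi-Lipschitz homeomorphisms. They lie in $W^{1,2}$,
are differentiable almost everywhere, preserve null sets, and obey the chain
rule and the change of variables formula.
\item[(Q2)] A quasiconformal homeomorphism of $S^2$ that preserves round angles
almost everywhere is a M\"obius transformation.
\item[(Q3)] If $g$ is a measurable metric with $C^{-1}g_0\le g\le Cg_0$, there is
a quasiconformal homeomorphism $c$ of $S^2$ with $(c^{-1})^*g=\rho^2g_0$ almost
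everywhere, for a measurable function $\rho>0$. This is the measurable Riemann
mapping theorem.
\end{enumerate}

\medskip\noindent
{\bf Definition.} A {\em conformal map} $f:F_1\to F_2$ of piecewise-smooth
surfaces is a quasiconformal homeomorphism with $f^*g_2=\lambda_f^2g_1$ almost
everywhere, for some $\lambda_f>0$.
\medskip

For smooth surfaces these are the conformal diffeomorphisms, by (Q2) and
uniformization. We define the energies and $d_{sd}$ by the same formulas as
before. Equations (\ref{change}) and (\ref{chain}) hold by (Q1), and hence so does
Lemma~\ref{scale}. The next lemma confirms that energy zero keeps its meaning.

\begin{lemma}\label{isom}
A map $f:F_1\to F_2$ is an isometry if and only if it is conformal with
$\lambda_f=1$ almost everywhere.
\end{lemma}

\begin{proof}
An isometry is bi-Lipschitz for the round metric, hence quasiconformal. At almost
every $x$ it is differentiable, with $x$ and $f(x)$ both interior to triangles.
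At such a point, preservation of distance gives $f^*g_2=g_1$.

Conversely, suppose that $f$ is conformal with $\lambda_f=1$. It lies in
$W^{1,2}$ and has bounded derivative, so it is Lipschitz. Write $d_j$ for distance
in $F_j$ and fix $p\in F_1$. The function $u(x)=d_2(f(p),f(x))$ is Lipschitz, and
$|u(x)-u(y)|\le d_2(f(x),f(y))$ gives $|du|_{g_1}\le1$ almost everywhere. Along an
arc in the interior of a triangle, where $g_1$ is smooth, $u$ therefore changes by
at most the length of the arc. The same holds for an arc in a closed triangle,
since it can be pushed into the interior with an arbitrarily small change in
length. Thus $d_2(f(p),f(x))\le d_1(p,x)$. The same argument applies to $f^{-1}$.
\end{proof}

At a cone point the dilation of a uniformizing map can tend to zero or to
infinity. It is still square integrable, and that is all we need.

\begin{theorem}\label{piecewise}
Between any two piecewise-smooth genus-zero surfaces there is a conformal map
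minimizing $E_{sd}$, and $d_{sd}$ is a metric on the isometry classes of such
surfaces.
\end{theorem}

\begin{proof}
Let $c_j$ and $\rho_j$ be given by (Q3) for $F_j$, and let $\|\cdot\|$ be the
$L^2$ norm on the round sphere. Then $\|\rho_j\|^2=A_j$. By (Q2), the conformal
maps are the maps $f_M=c_2^{-1}\circ m_M\circ c_1$ with $M$ invertible. Define
operators on $L^2(S^2)$ by
\[
T_Mu=\lambda_{m_M}\cdot(u\circ m_M)\ \text{ for $M$ invertible},\qquad
T_Mu=0\ \text{ for $M$ singular},
\]
where $\lambda_{m_M}$ is the dilation in the round metric. By (\ref{change}) we
have $\|T_Mu\|\le\|u\|$. For invertible $M$, Equation (\ref{chain}) gives
$\rho_1\cdot(\lambda_{f_M}\circ c_1^{-1})=T_M\rho_2$, so by (\ref{change})
\[
J_K(f_M)=\|T_M\rho_2-K\rho_1\|^2 .
\]

Choose $K$ and $M_n\to M$ as in the proof of Theorem~\ref{exist}. If $u$ is
continuous, then (b) and (c) for the round sphere show that $T_{M_n}u\to T_Mu$
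away from at most one point. By Fatou's lemma,
\[
\|T_Mu-K\rho_1\|\le\liminf_{n\to\infty}\|T_{M_n}u-K\rho_1\| .
\]
Replacing $u$ by $\rho_2$ changes each side by at most $\|u-\rho_2\|$. Continuous
functions are dense in $L^2$, so the inequality also holds for $u=\rho_2$. With
(\ref{gap}) this gives
\[
\|T_M\rho_2-K\rho_1\|^2\le\inf J_K<K^2A_1=\|K\rho_1\|^2 .
\]
Hence $T_M\ne0$, the matrix $M$ is invertible, and $f_M$ minimizes $J_K$ and
$E_{sd}$. The proof of Theorem~\ref{metric} now applies unchanged, with
Lemma~\ref{isom} identifying the maps of energy zero.
\end{proof}

The variants in Section~\ref{variants} extend in the same way.

\section{Conclusions}

We have reproved the theorem of Hass and Koehl that the symmetric distortion
energy has a conformal minimizer and defines a metric on genus-zero surfaces.
Existence comes from a choice of scale and Fatou's lemma, and the triangle
inequality is the one in $L^2$. An approximation by continuous functions carries
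the existence proof over to piecewise-smooth surfaces, so that smooth shapes and
the meshes that represent them lie in a single metric space.

\end{document}
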